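\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\crn}{\operatorname{cr}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title{Graphs with fewer crossings than $K_r$\\ are $(r-1)$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski, and independently Campos and Havet,
proved that graphs with fewer crossings than $K_6$ are $5$-choosable.
We show that for every $r\ge 6$, graphs with fewer crossings than $K_r$ are $(r-1)$-choosable.
This is the list version of Albertson's conjecture, and it determines the largest
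choosability of a graph with any given number of crossings.
The bound also holds for correspondence coloring when $r\ge 7$ and for the
Alon--Tarsi number when $r\ge 9$. The proofs do not use a computer.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $N(u)$ for the set of neighbors of a vertex $u$,
and $\crn(G)$ for the \emph{crossing number} of $G$, the fewest crossings with which $G$ can be drawn in the plane.
Let
\[
Z(r)=\binom{\lfloor r/2\rfloor}{2}\binom{\lfloor (r-1)/2\rfloor}{2}.
\]
Hill's drawings show that $\crn(K_r)\le Z(r)$. The Harary--Hill conjecture, which asserts equality,
was recently proved in~\cite{openai}; see also the expositions~\cite{balko,salazar}.

A graph is \emph{$d$-choosable} if, however we give each vertex a list of $d$ colors, it has a proper coloring
from these lists. Dvo\v{r}\'ak and Postle~\cite{dp} introduced the following stronger notion.
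A \emph{$d$-fold cover} of $G$ consists of a set $L(v)$ of $d$ colors for each vertex $v$ and a matching between
$L(u)$ and $L(v)$ for each edge $uv$. A \emph{coloring} of the cover selects one color at each vertex so that
no two selected colors are matched. If all its $d$-fold covers have colorings, then $G$ is
\emph{DP-$d$-colorable}, and such a graph is $d$-choosable.

Planar graphs are $5$-choosable by Thomassen~\cite{thomassen}, and not always $4$-choosable by Voigt~\cite{voigt}.
Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{dls} and Campos and Havet~\cite{ch} extended Thomassen's theorem
to graphs with two crossings, which is best possible since $\crn(K_6)=3$.
Dvo\v{r}\'ak, Lidick\'y and Mohar~\cite{dlm} allowed any number of crossings, provided that they are far apart.
Campos and Havet asked for the least $g(c)$ such that all graphs with crossing number at most $c$ are $g(c)$-choosable.

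For ordinary coloring, the corresponding question is the subject of Albertson's conjecture: a graph of chromatic
number $r$ has crossing number at least $\crn(K_r)$. After a series of partial
results~\cite{acf,bt,ackerman,fps,cranston}, Sadhu~\cite{sadhu} gave a computer-assisted proof.
That proof uses Gallai's decomposition of critical graphs and the deletion of independent sets,
which are specific to ordinary coloring. Our main result is that complete graphs are extremal for choosability too.

\begin{theorem}\label{thm-main}
For every $r\ge 6$, each graph $G$ with $\crn(G)<\crn(K_r)$ is $(r-1)$-choosable.
\end{theorem}

By Voigt's example, the statement fails for $r=5$. Since $K_r$ is not $(r-1)$-choosable,
Theorem~\ref{thm-main} answers the question of Campos and Havet.

\begin{corollary}
For every $c\ge 1$, we have $g(c)=\max\{r: Z(r)\le c\}$.
\end{corollary}

The case $r=6$ of Theorem~\ref{thm-main} is the result of~\cite{dls,ch}.
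For larger $r$ we prove more. Erman et al.~\cite{ehlp} showed that $K_6$-free graphs with at most four crossings
are $5$-colorable, and it was asked in~\cite{dls} whether they are $5$-choosable.
The second part of the next theorem is a statement of this kind for every $r\ge 8$.

\begin{theorem}\label{thm-dp}
Let $G$ be a graph and $r$ an integer such that either
\begin{itemize}
\item $r\ge 7$ and $\crn(G)<Z(r)$, or
\item $r\ge 8$, $G$ is $K_r$-free and $\crn(G)\le Z(r)+(r-8)^3/16$.
\end{itemize}
Then $G$ is DP-$(r-1)$-colorable.
\end{theorem}

The cubic term has the right order. The join of $K_{r-3}$ and $C_5$ is $K_r$-free and $r$-chromatic,
and its crossing number is at most $Z(r+2)=Z(r)+(1/8+o(1))r^3$.
Theorem~\ref{thm-dp} also gives a short computer-free proof of Albertson's conjecture for $r\ge 7$.

Call a set of edges of an oriented graph \emph{Eulerian} if it enters every vertex as often as it leaves it.
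An orientation is \emph{Alon--Tarsi} if the numbers of Eulerian sets of even and of odd size differ.
Let $\AT(G)$ be the least $d$ such that $G$ has an Alon--Tarsi orientation with all out-degrees less than $d$.
This number bounds the choosability~\cite{at}, and even the online choosability~\cite{schauz}.

\begin{theorem}\label{thm-at}
For every $r\ge 9$, each graph $G$ with $\crn(G)<Z(r)$ satisfies $\AT(G)\le r-1$.
\end{theorem}

None of these theorems follows from greedy coloring alone. By a construction of Mohar~\cite{mohar},
$K_{2k+2}$ minus a perfect matching can be drawn with $Z(2k+1)-\binom k2$ crossings,
although its minimum degree is $2k$.

We do not settle the question of~\cite{dls} about four crossings. Our method also leaves the following case open.

\begin{problem}
Is every graph $G$ with $\crn(G)\le 2$ DP-$5$-colorable?
\end{problem}

\section{Crossings in graphs of large minimum degree}

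As in Albertson, Cranston and Fox~\cite{acf}, we compare a lower bound on the number of edges of a critical graph
with a lower bound on the crossing number. We need the following bound, which we prove in full.

\begin{theorem}\label{thm-cr}
Let $k\ge 3$, and let $G$ be a graph with $n\ge 1$ vertices, $m$ edges and minimum degree at least $k$. Then
\[
\crn(G)\ge\binom{k-1}{2}\left(m-kn+\binom{k+1}{2}\right).
\]
\end{theorem}

For $k=3$ this is Euler's bound. For $G=K_r$ and $k=\lceil r/2\rceil$ it gives $\crn(K_r)\ge Z(r)$,
the theorem of~\cite{openai}. The use of the polynomial method to count crossings is due to that work,
and we claim no novelty for the method or for the case of complete graphs.
Signed crossings go back to van Kampen and Tutte~\cite{tutte}, and the spaces $A_i$ below are the spaces of
dependencies in Kalai's hyperconnectivity matroid~\cite{kalai}, with the vertices placed on the moment curve.

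We will construct a vector space of functions on pairs of edges and evaluate these functions at the crossings.
The image of the evaluation has dimension at most $\crn(G)$, and most of the work goes into bounding its kernel.

\begin{proof}[Proof of Theorem~\ref{thm-cr}]
Fix a drawing of $G$ with the fewest crossings. Then two crossing edges have no common end and cross only once.
Orient the edges arbitrarily, so that each edge is an ordered pair of vertices.
Let $X$ be the set of ordered pairs $(e,f)$ of crossing edges, so that $|X|=2\crn(G)$.
For $(e,f)\in X$, let $s(e,f)=\pm1$ be the sign of the determinant formed by the directions of $e$ and $f$ at their crossing.

Let $V=V(G)$. A \emph{chain} is a function $\omega:V\times V\to\RR$ with $\omega(u,v)=-\omega(v,u)$.
It \emph{lives on $G$} if it vanishes on non-adjacent pairs, and it is a \emph{circulation} if
$\sum_v\omega(u,v)=0$ for every $u$.

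\begin{claim}\label{cl-int}
There are linear orders $<_u$ on the sets $N(u)$ and numbers $\lambda_e$ such that any two circulations
$\alpha$ and $\beta$ living on $G$ satisfy
\[
\sum_{(e,f)\in X}s(e,f)\alpha(e)\beta(f)+\sum_{u\in V}\sum_{v<_u w}\alpha(u,v)\beta(u,w)
+\sum_{e\in E(G)}\lambda_e\alpha(e)\beta(e)=0.
\]
\end{claim}
\begin{proof}
Deform the drawing so that the edges are polygonal arcs in general position without horizontal segments,
and all edges leave each vertex upwards. Let $<_u$ order the edges at $u$ from right to left.
Take a second copy of the drawing, translated slightly to the right, and direct the edges near $u$ away from $u$.
Near $u$, the edge $uv$ meets the copy of $uw$ exactly when $v<_u w$, and this intersection is positive.
Each $(e,f)\in X$ gives an intersection of $e$ with the copy of $f$, of sign $s(e,f)$.
All remaining intersections are between an edge $e$ and its own copy; let $\lambda_e$ be the sum of their signs.

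The left-hand side is therefore the signed intersection number of $\alpha$ with the copy of $\beta$.
Circulations are linear combinations of cycles, and two closed curves in the plane have signed intersection number zero.
\end{proof}

From now on we identify the vertices with distinct real numbers.
For $W\subseteq V$, let $\pi_W(z)=\prod_{w\in W}(z-w)$. By Lagrange interpolation,
\begin{equation}\label{eq-lag}
\sum_{w\in W}\frac{q(w)}{\pi_W'(w)}=0\quad\text{for each polynomial $q$ of degree at most $|W|-2$.}
\end{equation}

For $i\ge1$, let $A_i$ be the space of chains $\omega$ such that $\sum_v\omega(u,v)q(v)=0$
for every $u\in V$ and every polynomial $q$ of degree less than $i$. Thus $A_1$ is the space of circulations.
Let $S_i$ consist of the chains in $A_i$ that live on $G$. For $U\subseteq V$, let
\[
\eta_U(u,v)=\frac{u-v}{\pi_U'(u)\pi_U'(v)}\quad\text{for }u,v\in U,
\]
and let $\eta_U$ be zero on all other pairs. If $|U|=i+2$, then $\eta_U\in A_i$ by~\eqref{eq-lag}.
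The chains $\eta_U$, where $U$ ranges over the $(k+2)$-sets containing a fixed $k$-set, are linearly independent.
Hence $\dim A_k\ge\binom{n-k}{2}$.

Let $M$ be the space of chains that vanish on the edges of $G$.
Let $M_i\subseteq M$ be the image of $A_i$ under restriction to the non-adjacent pairs, and let $\mu_i=\dim M-\dim M_i$.
The kernel of this restriction is $S_i$, and so
\begin{equation}\label{eq-index}
\dim S_k-\mu_k=\dim A_k-\dim M\ge m-kn+\binom{k+1}{2}.
\end{equation}

Let $P_b$ be the space of symmetric polynomials in two variables with degree at most $b$ in each variable.
For $b\ge0$ its dimension is $p_b=\binom{b+2}{2}$, and $P_b=0$ for $b<0$. Directly from the definitions,
\begin{equation}\label{eq-mult}
\text{if }\omega\in A_i,\ \sigma\in P_b\text{ and }0\le b<i,\text{ then }\omega\sigma\in A_{i-b}.
\end{equation}
For a space $C$ of chains, $C\otimes P_b$ is the space of functions $F(u,v;y,z)$ that belong to $C$
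for all fixed $y,z\in\RR$ and to $P_b$ for all fixed $u,v\in V$.
It is spanned by the products $\omega(u,v)\sigma(y,z)$ and has dimension $\dim C\cdot\dim P_b$.
For pairs $e=(u,v)$ and $f=(y,z)$, we write $F(e;f)$ for $F(u,v;y,z)$.
The \emph{trace} of $F$ at $(u,v)$ is the polynomial $F(u,v;u,z)$ in the variable $z$. Let
\[
R(u,v;y,z)=(y-u)(y-v)(z-u)(z-v).
\]
For pairs of vertices $e$ and $f$, we have $R(e;f)=R(f;e)$, and this is zero exactly when $e$ and $f$ intersect.
By symmetry in $y$ and $z$, the polynomial $F(u,v;\cdot,\cdot)$ is divisible by $R(u,v;\cdot,\cdot)$
exactly when the traces of $F$ at $(u,v)$ and $(v,u)$ are both zero.

Call a pair of integers $(a,b)$ \emph{admissible} if $0\le b\le k-3$ and $a\ge b+3$.
For such a pair, and for $F\in S_a\otimes P_b$ and $T\in A_{b+1}\otimes P_{a-1}$, let
\[
\Lambda(F,T)=\sum_{u\in V}\sum_{v<_u w}F(u,v;u,w)\,T(u,w;u,v)+\sum_{e\in E(G)}\lambda_eF(e;e)\,T(e;e).
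\]
Note that $\Lambda(F,T)=0$ if all traces of $T$ are zero.

\begin{claim}\label{cl-id}
If $(a,b)$ is admissible, $F\in S_a\otimes P_b$ and $T\in S_{b+1}\otimes P_{a-1}$, then
\[
\sum_{(e,f)\in X}s(e,f)F(e;f)T(f;e)+\Lambda(F,T)=0.
\]
\end{claim}
\begin{proof}
By bilinearity, we can assume that $F(e;f)=\omega(e)\sigma(f)$ and $T(f;e)=\omega'(f)\sigma'(e)$.
By~\eqref{eq-mult}, both $\omega\sigma'$ and $\omega'\sigma$ are circulations living on $G$.
Apply Claim~\ref{cl-int} to them.
\end{proof}

Let $K(a,b)$ be the space of all $F\in S_a\otimes P_b$ such that $F(e;f)=0$ for every $(e,f)\in X$.

\begin{claim}\label{cl-iso}
$\crn(G)\ge p_{k-3}\dim S_k-\dim K(k,k-3)$.
\end{claim}
\begin{proof}
On $\RR^X$, consider the bilinear form
\[
\langle\varphi,\psi\rangle=\sum_{(e,f)\in X}s(e,f)R(e;f)\varphi(e,f)\psi(f,e).
\]
It is non-degenerate, since crossing edges have no common end. Let $F,F'\in S_k\otimes P_{k-3}$.
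By~\eqref{eq-mult}, $T=RF'$ belongs to $S_{k-2}\otimes P_{k-1}$, and all its traces are zero.
By Claim~\ref{cl-id}, the restrictions of $F$ and $F'$ to $X$ are orthogonal.
So the image of $S_k\otimes P_{k-3}$ in $\RR^X$ is contained in its own orthogonal complement,
and has dimension at most $|X|/2$. The kernel of the restriction is $K(k,k-3)$.
\end{proof}

We will bound the dimension of $K(a,b)$ by induction on $b$.
In the next three claims, $(a,b)$ is a fixed admissible pair.

\begin{claim}\label{cl-div}
If all traces of $F\in K(a,b)$ are zero, then $F=RF'$ for some $F'\in K(a+2,b-2)$.
\end{claim}
\begin{proof}
We can write $F=RF'$, where $F'$ lives on $G$ and $F'(u,v;\cdot,\cdot)\in P_{b-2}$ for all $u,v$.
Since $R$ is non-zero on $X$, the function $F'$ vanishes on $X$.
Fix $u$, and let $h_i(y,z)=\sum_vF'(u,v;y,z)v^i\in P_{b-2}$. We must show that $h_0=\dots=h_{a+1}=0$.

For $0\le i<a$ we have $\sum_vF(u,v;y,z)v^i=0$. Cancelling $(y-u)(z-u)$ gives
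\[
h_{i+2}-zh_{i+1}=y(h_{i+1}-zh_i).
\]
Hence $h_{a+1}-zh_a=y^a(h_1-zh_0)$. The left-hand side has degree less than $a$ in $y$, so $h_1=zh_0$.
By symmetry $h_1=yh_0$, and thus $h_0=h_1=0$. The recurrence gives the rest.
\end{proof}

Consider a vertex $u$, a set $W\subseteq V\setminus\{u\}$ of size $b+2$, and a polynomial $q$ of degree at most $a-1$
that vanishes on $W$. Define $T_{u,W,q}\in A_{b+1}\otimes P_{a-1}$ by
\[
T_{u,W,q}(e;y,z)=\eta_{W\cup\{u\}}(e)\,q(y)q(z).
\]
Then $T_{u,W,q}(e;e)=0$ for every pair $e$. Its traces are zero except at the pairs $(u,w)$ with $w\in W$,
where the trace is
\begin{equation}\label{eq-trace}
-\frac{q(u)\,q(z)}{\pi_W(u)\,\pi_W'(w)}.
\end{equation}
Since $b+2\le a-1$, we may take $q=\pi_W$; in this case we just write $T_{u,W}$.

\begin{claim}\label{cl-detect}
Let $F\in S_a\otimes P_b$. If $\Lambda(F,T_{u,W})=0$ for every vertex $u$ and every set $W\subseteq N(u)$ of size $b+2$,
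then all traces of $F$ are zero.
\end{claim}
\begin{proof}
Fix $u$. For $v\in N(u)$, let $F_v$ be the trace of $F$ at $(u,v)$; it has degree at most $b$.
Given $W$, define for $v,w\in N(u)$
\[
c(v,w)=\begin{cases}F_v(w)\pi_W(v)/\pi_W'(w)&\text{if }w\in W,\\ 0&\text{otherwise.}\end{cases}
\]
By~\eqref{eq-trace} and the assumption, $\sum_{v<_u w}c(v,w)=0$.
The rows of the matrix $c$ sum to zero by~\eqref{eq-lag}. Its columns sum to zero because
$F\in S_a\otimes P_b$ and $\pi_W$ has degree less than $a$.
Consequently, $\sum_{v<_u w}c(v,w)$ does not change when the first element of $<_u$ is moved to the end.
We may thus shift $<_u$ cyclically at will.

Fix $v\in N(u)$. In the cyclic order given by $<_u$, let $x_1,x_2,\ldots$ be the predecessors of $v$
and $w_1,w_2,\ldots$ its successors, nearest first. For $1\le i\le b+1$, let
\[
W_i=\{x_1,\ldots,x_i\}\cup\{w_1,\ldots,w_{b+2-i}\}.
\]
This set has $b+2$ elements and avoids $v$, because $|N(u)|\ge k\ge b+3$.
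Take $W=W_i$ and shift the order so that it starts with $x_i$.
A vertex that precedes an element of $W_i$ then lies in $W_i\cup\{v\}$, and among these vertices
$\pi_{W_i}$ is non-zero only at $v$. It follows that $\ell_i(F_v)=0$, where
\[
\ell_i(q)=\sum_{j=1}^{b+2-i}\frac{q(w_j)}{\pi_{W_i}'(w_j)}.
\]
For $1\le t\le b+1$, let $q_t(z)=\prod_{j<t}(z-x_j)\prod_{j\le b+1-t}(z-w_j)$, a polynomial of degree $b$.
If $t<i$, then every term of $\ell_i(q_t)$ is zero. If $t=i$, then exactly one term is non-zero.
So $\ell_1,\ldots,\ell_{b+1}$ are linearly independent on the polynomials of degree at most $b$, and $F_v=0$.
\end{proof}

The functions $T_{u,W}$ need not live on $G$, so Claim~\ref{cl-id} does not apply to them.
The next claim lets us measure the resulting loss.

\begin{claim}\label{cl-onto}
The map $\rho:M\otimes P_{a-3}\to (M\otimes P_{a-1})/(M_{b+1}\otimes P_{a-1})$ given by multiplication by $R$ is surjective.
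\end{claim}
\begin{proof}
Let $Q\in M\otimes P_{a-1}$. It suffices to find an element of $A_{b+1}\otimes P_{a-1}$ with the same traces as $Q$
at all non-adjacent pairs, since on these pairs the difference is then divisible by $R$.

Let $u$ and $w$ be distinct and non-adjacent, and let $Y\subseteq N(u)$ have size $b+1$.
The function $T(e;y,z)=\eta_{Y\cup\{u,w\}}(e)\pi_Y(y)\pi_Y(z)$ belongs to $A_{b+1}\otimes P_{a-1}$,
and $T(e;e)\ne0$ exactly when $e$ is $(u,w)$ or $(w,u)$.
After subtracting from $Q$ multiples of the restrictions of such functions, we can assume that $Q(e;e)=0$ for all $e$.
The trace of $Q$ at $(u,w)$ is then $z-w$ times a polynomial of degree at most $a-2$.

Now let $W=Y\cup\{w\}$ and $q=\pi_Wh$, where $h$ has degree at most $a-b-3$ and $h(u)\neq0$.
By~\eqref{eq-trace}, the only non-adjacent pair at which $T_{u,W,q}$ has a non-zero trace is $(u,w)$,
and this trace is a non-zero constant times $(z-w)\pi_Y(z)h(z)$.
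Since $|N(u)|\ge b+2$, the polynomials $\pi_Y$ span all polynomials of degree at most $b+1$.
The allowed polynomials $h$ span all polynomials of degree at most $a-b-3$.
Hence the products $\pi_Yh$ span all polynomials of degree at most $a-2$,
and we can match the traces of $Q$ one pair at a time.
\end{proof}

\begin{claim}\label{cl-ker}
$\dim K(a,b)\le\mu_{b+3}\,p_{a-3}$ for every admissible pair $(a,b)$.
\end{claim}
\begin{proof}
We use induction on $b$. Let $\mathcal U$ be the space of all $T\in A_{b+1}\otimes P_{a-1}$
whose traces at non-adjacent pairs are zero. It contains $T_{u,W}$ whenever $W\subseteq N(u)$.
By~\eqref{eq-mult}, it also contains the subspace
\[
\mathcal U_0=S_{b+1}\otimes P_{a-1}+R\cdot(A_{b+3}\otimes P_{a-3}).
\]
If $F\in K(a,b)$, then $\Lambda(F,\cdot)$ vanishes on the first summand by Claim~\ref{cl-id},
and on the second because its elements have zero traces.
So the functions $F\in K(a,b)$ for which $\Lambda(F,\cdot)$ vanishes on all of $\mathcal U$
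form a subspace of codimension at most $\dim(\mathcal U/\mathcal U_0)$.
By Claims~\ref{cl-detect} and~\ref{cl-div}, this subspace embeds in $K(a+2,b-2)$. Therefore
\begin{equation}\label{eq-step}
\dim K(a,b)\le\dim K(a+2,b-2)+\dim(\mathcal U/\mathcal U_0).
\end{equation}

Let $\theta:\mathcal U\to M\otimes P_{a-3}$ be the map that restricts to the non-adjacent pairs and divides by $R$.
Its kernel is $S_{b+1}\otimes P_{a-1}\subseteq\mathcal U_0$, so
$\dim(\mathcal U/\mathcal U_0)=\dim\theta(\mathcal U)-\dim\theta(\mathcal U_0)$.
The space $\theta(\mathcal U_0)=M_{b+3}\otimes P_{a-3}$ has codimension $\mu_{b+3}\,p_{a-3}$ in $M\otimes P_{a-3}$.
The space $\theta(\mathcal U)$ is contained in the kernel of $\rho$, which has codimension $\mu_{b+1}\,p_{a-1}$
by Claim~\ref{cl-onto}. Hence
\[
\dim(\mathcal U/\mathcal U_0)\le\mu_{b+3}\,p_{a-3}-\mu_{b+1}\,p_{a-1}.
\]
Finally, $\dim K(a+2,b-2)\le\mu_{b+1}\,p_{a-1}$. This is the induction hypothesis if $b\ge2$,
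and otherwise the space is zero. The claim follows from~\eqref{eq-step}.
\end{proof}

Claims~\ref{cl-iso} and~\ref{cl-ker} give $\crn(G)\ge p_{k-3}(\dim S_k-\mu_k)$.
Since $p_{k-3}=\binom{k-1}{2}$, the theorem follows from~\eqref{eq-index}.
\end{proof}

\section{Choosability of graphs with few crossings}

If $G$ has $n$ vertices, $m$ edges and minimum degree at least $r-1$, we call
$\eps=2m-(r-1)n$ its \emph{excess}. The excess is non-negative, and it is even when $r$ is odd.
Theorem~\ref{thm-cr} shows that a bounded excess already forces $Z(r)$ crossings.

\begin{observation}\label{obs}
Let $r\ge7$ and $k=\lfloor r/2\rfloor$. If $G$ has minimum degree at least $r-1$ and excess $\eps$, then
\[
\crn(G)\ge Z(r)+\frac{k-1}{4}\left(\left\lfloor\frac{r-5}{2}\right\rfloor\eps-2k\right).
\]
\end{observation}
\begin{proof}
Suppose first that $r=2k+1$. Then $m-kn=\eps/2$ and $\binom{k-1}{2}\binom{k+1}{2}=Z(r)-\binom k2$,
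so the statement is just Theorem~\ref{thm-cr}.

Suppose now that $r=2k$, so $k\ge4$. Theorem~\ref{thm-cr}, applied with $k-1$ and with $k$, gives
\begin{equation}\label{eq-even}
\frac{\crn(G)}{\binom{k-2}{2}}\ge\frac{\eps+n}{2}+\binom k2
\quad\text{and}\quad
\frac{\crn(G)}{\binom{k-1}{2}}\ge\frac{\eps-n}{2}+\binom{k+1}{2}.
\end{equation}
Adding these, we get $\crn(G)\ge\frac14(k-1)(k-3)(\eps+k^2)$.
This is the required bound, as $Z(r)=\frac14k(k-1)^2(k-2)$.
\end{proof}

To bound the excess of a critical graph, we use the following version of Dirac's theorem.
A graph is \emph{$d$-Dirac} if it consists of disjoint cliques $V_1$ and $V_2$ of sizes $d$ and $d-1$
and two further vertices $z_1$ and $z_2$, joined as follows and by no other edges.
Both $z_1$ and $z_2$ are adjacent to all of $V_2$, each vertex of $V_1$ is adjacent to exactly one of them,
and each of them has a neighbor in $V_1$.
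Such a graph contains a subdivision of $K_{d+1}$ with branch vertices $V_2\cup\{z_1,z_2\}$.

\begin{theorem}[Bernshteyn and Kostochka~\cite{bk}]\label{thm-bk}
Let $d\ge3$, and let $G$ be a $K_{d+1}$-free graph with $n$ vertices and $m$ edges.
Suppose that some $d$-fold cover of $G$ has no coloring, while its restriction to each proper subgraph has one.
Then $2m\ge dn+d-2$, and equality is possible only if $G$ is $d$-Dirac.
\end{theorem}

For $r=8$ we also need the inequality
\begin{equation}\label{eq-prtt}
\crn(G)\ge\frac73m-\frac{25}{3}(n-2),
\end{equation}
which Pach et al.~\cite{prtt} proved for all graphs with $n\ge3$ vertices and $m$ edges.

\begin{proof}[Proof of Theorem~\ref{thm-dp}]
Suppose that some $(r-1)$-fold cover of $G$ has no coloring. The assumptions are inherited by subgraphs,
so we can assume that $G$ is minimal with respect to this cover. Then $G$ has minimum degree at least $r-1$.
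Under either assumption $G$ is $K_r$-free, and Theorem~\ref{thm-bk} shows that its excess $\eps$ is at least $r-3$.

Let $r=7$. If $\eps=4$, then $G$ is $6$-Dirac and contains a subdivision of $K_7$.
Otherwise $\eps\ge6$ by parity, and Observation~\ref{obs} applies.
In both cases $\crn(G)\ge Z(7)$, which is a contradiction.

For $r\ge8$ we show that $\crn(G)>Z(r)+(r-8)^3/16$, which contradicts both assumptions.

Let $r=8$, so that $Z(r)=18$ and $\eps\ge5$. If $n+\eps\ge25$, then the first inequality of~\eqref{eq-even}
gives $\crn(G)>18$. If $n+\eps\le24$, then~\eqref{eq-prtt} gives
\[
\crn(G)\ge\frac{100+7\eps-n}{6}\ge\frac{76+8\eps}{6}>18.
\]
For $r=9$ we have $\eps\ge6$, and Observation~\ref{obs} gives $\crn(G)\ge Z(9)+3$.
For $r\ge10$, it gives
\begin{align*}
\crn(G)-Z(r)&\ge\frac{r-3}{8}\left(\frac{(r-6)(r-3)}{2}-r\right)\\
&=\frac{(r-2)(r-3)(r-9)}{16}>\frac{(r-8)^3}{16}.
\end{align*}
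The last step holds because $(x+6)(x+5)(x-1)-x^3=10x^2+19x-30$ is positive for $x=r-8\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have $\crn(G)<\crn(K_r)\le Z(r)$. If $r=6$, then $G$ has at most two crossings and is $5$-choosable
by~\cite{dls,ch}. If $r\ge7$, then $G$ is DP-$(r-1)$-colorable by Theorem~\ref{thm-dp}, and hence $(r-1)$-choosable.
\end{proof}

For the Alon--Tarsi number, we replace Theorem~\ref{thm-bk} by a Brooks-type result.

\begin{theorem}[Hladk\'y, Kr\'al' and Schauz~\cite{hks}]\label{thm-hks}
If a connected graph has a block that is neither a clique nor an odd cycle, then it has an Alon--Tarsi orientation
in which every vertex has positive in-degree.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-at}]
Let $d=r-1$ and $k=\lfloor r/2\rfloor$, and let $G$ be a counterexample with the fewest vertices.
Given Alon--Tarsi orientations of $G[C]$ and $G-C$, we obtain one of $G$ by directing all other edges out of $C$.
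Indeed, no Eulerian set uses these edges, so the difference between the two counts is multiplicative.
Taking for $C$ a single vertex, we see that $G$ has minimum degree at least $d$.
Call a vertex \emph{low} if its degree is $d$ and \emph{high} otherwise, and let $B$ be the subgraph induced by the low vertices.
Taking for $C$ a component of $B$ and using Theorem~\ref{thm-hks}, we see that every block of $B$ is a clique or an odd cycle.

Since $\crn(G)<Z(r)$, the graph $G$ is $K_r$-free, and thus it has $n\ge d+2$ vertices.
By Observation~\ref{obs}, its excess satisfies $\eps\le4$ if $r$ is even and $\eps\le2$ if $r$ is odd.
The number $h$ of high vertices is at most $\eps$. In particular $B$ is non-empty, $d-h\ge5$ and $d>2h$.

An \emph{end-block} is a block of $B$ that contains at most one cut vertex of $B$.
Every end-block has a vertex with at least $d-h$ neighbors in it, so it is a clique with at least $d-h+1$ vertices.
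Two end-blocks are disjoint, since a common vertex would have degree at least $2(d-h)>d$.

Suppose that there is only one end-block, so that $B$ is a clique.
Each low vertex has exactly $n-1-d\ge1$ non-neighbors, all of them high, while each high vertex has fewer non-neighbors.
Double counting gives $|V(B)|\le h\le4$, which is a contradiction. Hence there are two end-blocks.

If $r$ is even, then $k\ge5$ and $n+\eps\ge2(d-h+1)+h+\eps\ge4k$. The first inequality of~\eqref{eq-even} gives
\[
\crn(G)\ge\binom{k-2}{2}\left(2k+\binom k2\right)=Z(r)+\frac{k(k-2)(k-5)}{2}\ge Z(r),
\]
which is a contradiction.

If $r$ is odd, then $h\le2$, and every end-block has $d-1$ or $d$ vertices.
It sends at least $2(d-2)$ edges to the high vertices in the former case, and at least $d-1$ in the latter.
The degrees of the high vertices sum to at most $2d+2$, which is less than $2(d-2)+(d-1)$ because $d\ge8$.
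So $G$ contains two disjoint copies of $K_d$. Since $d=2k$ and $k\ge4$, we get
\[
\crn(G)\ge2\binom k2\binom{k-1}{2}\ge\binom k2^2=Z(r).
\]
This contradiction finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ackerman}
{\sc E.~Ackerman}, {\em On topological graphs with at most four crossings per edge},
Computational Geometry, 85 (2019), 101574.

\bibitem{acf}
{\sc M.~O. Albertson, D.~W. Cranston, and J.~Fox}, {\em Crossings, colorings, and cliques},
Electronic Journal of Combinatorics, 16 (2009), R45.

\bibitem{at}
{\sc N.~Alon and M.~Tarsi}, {\em Colorings and orientations of graphs}, Combinatorica, 12 (1992), pp.~125--134.

\bibitem{balko}
{\sc M.~Balko}, {\em Proof of the Harary--Hill conjecture: an exposition}, arXiv:2610.34444, 2026.

\bibitem{bt}
{\sc J.~Bar\'at and G.~T\'oth}, {\em Towards the Albertson conjecture},
Electronic Journal of Combinatorics, 17 (2010), R73.

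\bibitem{bk}
{\sc A.~Bernshteyn and A.~Kostochka}, {\em Sharp Dirac's theorem for DP-critical graphs},
Journal of Graph Theory, 88 (2018), pp.~521--546.

\bibitem{ch}
{\sc V.~Campos and F.~Havet}, {\em 5-choosability of graphs with 2 crossings}, arXiv:1105.2723, 2011.

\bibitem{cranston}
{\sc D.~W. Cranston}, {\em Progress on Albertson's conjecture}, arXiv:2512.08020, 2025.

\bibitem{dlm}
{\sc Z.~Dvo\v{r}\'ak, B.~Lidick\'y, and B.~Mohar}, {\em 5-choosability of graphs with crossings far apart},
Journal of Combinatorial Theory, Series B, 123 (2017), pp.~54--96.

\bibitem{dls}
{\sc Z.~Dvo\v{r}\'ak, B.~Lidick\'y, and R.~\v{S}krekovski}, {\em Graphs with two crossings are 5-choosable},
SIAM Journal on Discrete Mathematics, 25 (2011), pp.~1746--1753.

\bibitem{dp}
{\sc Z.~Dvo\v{r}\'ak and L.~Postle}, {\em Correspondence coloring and its application to list-coloring planar graphs
without cycles of lengths 4 to 8}, Journal of Combinatorial Theory, Series B, 129 (2018), pp.~38--54.

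\bibitem{ehlp}
{\sc R.~Erman, F.~Havet, B.~Lidick\'y, and O.~Pangr\'ac}, {\em 5-coloring graphs with 4 crossings},
SIAM Journal on Discrete Mathematics, 25 (2011), pp.~401--422.

\bibitem{fps}
{\sc J.~Fox, J.~Pach, and A.~Suk}, {\em Immersions and Albertson's conjecture}, arXiv:2510.05893, 2025.

\bibitem{hks}
{\sc J.~Hladk\'y, D.~Kr\'al', and U.~Schauz}, {\em Brooks' theorem via the Alon--Tarsi theorem},
Discrete Mathematics, 310 (2010), pp.~3426--3428.

\bibitem{kalai}
{\sc G.~Kalai}, {\em Hyperconnectivity of graphs}, Graphs and Combinatorics, 1 (1985), pp.~65--79.

\bibitem{mohar}
{\sc B.~Mohar}, {\em On a conjecture by Anthony Hill}, arXiv:2009.03418, 2020.

\bibitem{openai}
{\sc OpenAI}, {\em The crossing number of complete graphs}, preprint, \url{github.com/openai/math}, 2026.

\bibitem{prtt}
{\sc J.~Pach, R.~Radoi\v{c}i\'c, G.~Tardos, and G.~T\'oth}, {\em Improving the crossing lemma by finding more crossings
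in sparse graphs}, Discrete and Computational Geometry, 36 (2006), pp.~527--552.

\bibitem{sadhu}
{\sc A.~Sadhu}, {\em A proof of Albertson's conjecture}, arXiv:2609.01682, 2026.

\bibitem{salazar}
{\sc G.~Salazar}, {\em The proof of the Harary--Hill conjecture: a detailed exposition and an extension to rotation
systems}, arXiv:2611.03515, 2026.

\bibitem{schauz}
{\sc U.~Schauz}, {\em Flexible color lists in Alon and Tarsi's theorem, and time scheduling with unreliable participants},
Electronic Journal of Combinatorics, 17 (2010), R13.

\bibitem{thomassen}
{\sc C.~Thomassen}, {\em Every planar graph is 5-choosable},
Journal of Combinatorial Theory, Series B, 62 (1994), pp.~180--181.

\bibitem{tutte}
{\sc W.~T. Tutte}, {\em Toward a theory of crossing numbers}, Journal of Combinatorial Theory, 8 (1970), pp.~45--53.

\bibitem{voigt}
{\sc M.~Voigt}, {\em List colourings of planar graphs}, Discrete Mathematics, 120 (1993), pp.~215--219.

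\end{thebibliography}

\end{document}
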